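\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\hf}{{\hat f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The sharp product inequality in finite planes]
  {The sharp product form of the uncertainty principle in finite planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
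Let $p>250$ be a prime and $2\le k\le(p+1)/2$. We prove that if the smaller
of the supports of a function $f\colon\F_p^2\to\C$ and of its Fourier
transform has at least $2k$ points and cannot be covered by fewer than $k$
lines, then
  $$ |\supp f||\supp\hf|\ge 2k(p-1)(p+1-k). $$
For $k\ge3$ we find all cases of equality; they exist exactly when $k$
divides $p-1$ or $p+1$. This improves the bound $3p(p-2)$ of Bir\'o and Lev,
and solves, with the optimal number of lines, their problem of proving the
bound $Kp^2$ for every $K$.
\end{abstract}

\maketitle

\section{Introduction and background}

For a finite abelian group $G$, let $L(G)$ be the space of complex-valued
functions on $G$. Given a nonzero $f\in L(G)$, we write throughout
  $$ S:=\supp f,\qquad X:=\supp\hf. $$
The classical uncertainty inequality \cite{ds} states that $|S||X|\ge|G|$.
In groups of prime order much more is true.

\begin{alphatheorem}[Bir\'o (see \cite{bl}), Tao \cite{ta}]\label{t:bt}
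Every nonzero $f\in L(\F_p)$, with $p$ prime, satisfies $|S|+|X|\ge p+1$.
\end{alphatheorem}

Meshulam \cite{me} deduced from this a bound valid in all finite abelian
groups; for the plane $\F_p^2$, the extremal functions were described by
Bonami and Ghobber \cite{bg}. In the plane, the indicator function of a line
has $|S||X|=p^2$. Any better bound for the product must therefore involve the
geometry of the supports. Bir\'o and Lev obtained the following bound of this
kind.

\begin{alphatheorem}[{Bir\'o--Lev \cite[Corollary 1]{bl}}]\label{t:bl}
Let $p>3$ be a prime, and let $f\in L(\F_p^2)$ satisfy $3\le|S|\le|X|$. Then
$|S||X|\ge3p(p-2)$, unless $S$ is a line with at most one point removed and
$X$ consists of one or two lines in the orthogonal direction.
\end{alphatheorem}

They conjectured that for every integer $k\in[1,p]$,
\begin{equation}\label{e:conj}
  \frac1k\,\min\{|S|,|X|\}+\frac1{p+1-k}\,\max\{|S|,|X|\}\ge p+1
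\end{equation}
unless one of the supports is dense in a union of a few lines. As a tentative
sufficient condition for \eqref{e:conj}, they proposed that neither support
be coverable by fewer than $\min\{k,p+1-k\}$ lines. They settled the case
$k=p-1$ and, for rational-valued functions, the case $k=2$, and obtained
partial results for $k=2,3,p-2$. They also singled out the following problem:
show that for every $K$ there is an $N$ such that $|S||X|\ge Kp^2$ whenever
neither support is covered by $N$ lines.

Lev \cite{le} later applied these results to the directions in which a
weighted set is equidistributed; see \cite{gks} for recent work on that
subject.

\section{Summary of results}

Our main theorem gives the lower bound for $|S||X|$ in terms of the number of
lines needed to cover the smaller support, for the whole range of covering
numbers occurring in the conjecture. (If $|S|=|X|$, either set may be taken
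as the smaller one.)

\begin{theorem}\label{t:main}
Let $p>250$ be a prime, $2\le k\le(p+1)/2$ an integer, and $f\in L(\F_p^2)$ a
nonzero function. If the smaller of the sets $S$ and $X$ cannot be covered by
fewer than $k$ lines, then
\begin{equation}\label{e:main}
  |S||X|\ge 2k(p-1)(p+1-k),
\end{equation}
except possibly if $k<\sqrt p+1$ and this set consists of $2k-1$ points, no
three of them collinear. In the exceptional case,
$|S||X|\ge(2k-1)p(p+1-k)$.
\end{theorem}

The bound \eqref{e:main} grows from $4(p-1)^2$ at $k=2$ to about $p^3/2$ at
$k=(p+1)/2$. It is exactly what \eqref{e:conj} predicts for the product when
both supports have at least $2k$ points.

The extremal functions live on conics. Consider the hyperbola
$\{(t,t^{-1})\colon t\in\F_p^\times\}$ and, identifying $\F_p^2$ with
$\F_{p^2}$, the circle $\{z\colon z^{p+1}=1\}$. These are cyclic groups of
orders $p-1$ and $p+1$. By a \emph{$2k$-gon function} we mean the difference
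of the indicator functions of two distinct cosets of a subgroup of order $k$
in one of these groups. Such functions are analogues of regular polygons with
alternating signs, and a special case appears in \cite[Example 1]{le}.

\begin{proposition}\label{p:eq}
In the setting of Theorem~\ref{t:main}, suppose that $k\ge3$ and
$2k\le|S|\le|X|$. Equality holds in \eqref{e:main} if and only if $f$ is
obtained from a $2k$-gon function by an invertible affine change of variables
and multiplication by a character and a nonzero constant. In particular,
equality is attained if and only if $k$ divides $p-1$ or $p+1$.
\end{proposition}

\begin{remark}
Any function whose support consists of $2k$ points of the circle has
$|S||X|\le2kp^2$. Hence, even without the divisibility condition,
\eqref{e:main} is sharp up to a factor $1+O(k/p)$. Taking $2k-1$ points
instead, we see that the exceptional case cannot be omitted when $2k^2\le p$.
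\end{remark}

Theorem~\ref{t:main} solves the problem of Bir\'o and Lev, the least
admissible number of lines being $\lfloor(K+1)/2\rfloor$ for $K\ge1$.

\begin{corollary}\label{c:K}
Let $N\ge1$ be an integer. The inequality $|S||X|\ge Kp^2$ holds for all
sufficiently large primes $p$ and all $f\in L(\F_p^2)$ with neither support
covered by $N$ lines if and only if $K<2N+1$.
\end{corollary}

One ingredient of the proof describes the functions for which both supports
are sparse. A \emph{line function} is the product of a character and the
indicator function of a line. Its Fourier transform is supported on a line in
the orthogonal direction. We say that $f$ has \emph{type} $(M,N)$ if it is a
linear combination, with nonzero coefficients, of pairwise nonproportional
line functions having altogether $M$ different supports and $N$ different
Fourier supports. In this case $S$ is covered by $M$ lines and $X$ by $N$
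lines.

\begin{theorem}\label{t:str}
Let $p>250$ be a prime, and let $f\in L(\F_p^2)$ be a nonzero function with
  $$ |S||X|\le\frac12\,(p+1)^3\quad\text{and}\quad
                                         |S|+|X|<\frac29\,(p+1)^2. $$
Then $f$ has type $(M,N)$ for some $M,N$ with $M+N<(p+1)/3$ and
  $$ |S|\ge M(p+1-M-N),\qquad |X|\ge N(p+1-M-N). $$
\end{theorem}

Theorems 4 and 5 of \cite{bl} treat the cases $k=2$ and $k=3$ of the next
statement, with bounds of order $\eps p^{3/2}$ and $\eps p^{4/3}$,
respectively.

\begin{corollary}\label{c:eps}
Let $p>250$ be a prime, $k\ge2$ an integer, and $\eps\in(0,1)$. If
$f\in L(\F_p^2)$ and the smaller of $S$ and $X$ cannot be covered by fewer
than $k$ lines, then
  $$ \min\{|S|,|X|\}\ge k(1-\eps)p\quad\text{or}\quad
                              \max\{|S|,|X|\}\ge\frac{\eps p^2}{5k}. $$
\end{corollary}

The same method proves the conjecture of Bir\'o and Lev for
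$k\ge p+3-\sqrt p$.

\begin{theorem}\label{t:top}
Let $p$ be a prime and $2\le\kappa\le\sqrt p-2$ an integer. If
$f\in L(\F_p^2)$ and neither $S$ nor $X$ can be covered by fewer than
$\kappa$ lines, then
  $$ |S|+|X|\ge2\kappa(p+1-\kappa). $$
Consequently, \eqref{e:conj} holds with $k=p+1-\kappa$.
\end{theorem}

\begin{remark}
We do not prove the linear inequality \eqref{e:conj} in the range
$p/2<k<p+3-\sqrt p$; the obstacle is the condition $MN\le p$ in
Lemma~\ref{l:res}. The assumption $p>250$ is what makes the ranges of the
arguments in Section~\ref{s:main} overlap, and we do not know whether it can
be dropped.
\end{remark}

The proofs use reduction modulo $\zeta-1$, where $\zeta$ is a primitive $p$th
root of unity. This device is familiar from proofs of Chebotarev's theorem
\cite{fr,ta}. Combined with a Cayley--Bacharach argument, it shows that a
part of each support lies on a curve of low degree. The reduction does not
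see the points where $f$ is divisible by $\zeta-1$, and these must be covered
too; Lemmas \ref{l:zeros}~ii) and \ref{l:rigid} serve this purpose.

Sections \ref{s:not} and \ref{s:obs} collect the tools, and Sections
\ref{s:main}--\ref{s:top} contain the proofs of the three theorems.
Proposition~\ref{p:eq} and the corollaries are proved in the appendix.

\section{Notation and basics}\label{s:not}

From now on $p$ is an odd prime, $G:=\F_p^2$, $\zeta:=e^{2\pi i/p}$, and
  $$ q:=p+1. $$
We identify $\xi\in\F_p^2$ with the character
$\chi_\xi(z)=\zeta^{\xi\cdot z}$, so that
$\hf(\xi)=p^{-2}\sum_zf(z)\zeta^{-\xi\cdot z}$. The zero set of $\hf$ is
denoted by $Z$; thus $|Z|=p^2-|X|$. Replacing $f$ by $\hf$ interchanges $S$
and $X$, up to a sign. A \emph{direction} is a subgroup $H<G$ of order $p$,
and its cosets are the \emph{$H$-lines}. For $A\seq G$, let $V(A)$ be the
span of the characters $\chi_\xi$ with $\xi\in A$. Then $f\in V(X)$ and
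$\hf\in V(-S)$.

Let $\K:=\mathbb Q(\zeta)$ and $\varpi:=\zeta-1$, and let $\cO$ be the
localization of $\mathbb Z[\zeta]$ at $(\varpi)$. This is a discrete
valuation ring with residue field $\F_p$; a bar denotes reduction modulo
$\varpi$. The space of functions in $V(X)$ vanishing outside $S$ is defined
by linear equations over $\K$. Since a $\K$-vector space is not a finite
union of proper subspaces, every pair $(S,X)$ is realized by a $\K$-valued
function. If $W$ is a subspace of $\K^G$, then $W\cap\cO^G$ is a direct
summand of $\cO^G$, so that its reduction $\overline W$ satisfies
$\dim_{\F_p}\overline W=\dim_\K W$.

Let $\cP_j$ be the space of polynomials in $\F_p[x,y]$ of degree at most $j$,
with $\cP_{-1}=\{0\}$. A nonzero element of $\cP_j$ has at most $jp$ zeros in
$G$. A polynomial is \emph{reduced} if its degree in each variable is less
than $p$. We identify functions $G\to\F_p$ with reduced polynomials, and put
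$\deg0=-1$.

For $A\seq G$, let $h_A(j)$ be the dimension of the space of restrictions of
$\cP_j$ to $A$, and let
  $$ r(A):=\min\{j\ge-1\colon h_A(j)=|A|\}. $$
This is an affine invariant, and $r(A)\le|A|-1$. For any line $l$ we have
\begin{equation}\label{e:addline}
  r(A\cup l)\le\max\{p-1,r(A)+1\}:
\end{equation}
interpolate on $l$ first, and then correct the values on $A\stm l$ by a
multiple of the equation of $l$. A polynomial of degree less than $2p-2$ sums
to zero over $G$. Multiplying $u$ by a polynomial which isolates one point of
its support, we conclude that
\begin{equation}\label{e:lowdeg}
  \deg u\ge2p-2-r(A)\quad\text{if $u\colon G\to\F_p$ is nonzero and
                                                     $\supp u\seq A$.}
\end{equation}

We quote two results on plane curves. The first is the standard fact that a
complete intersection of curves of degrees $d$ and $b$ imposes independent
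conditions in degree $d+b-2$; see \cite{egh}.

\begin{alphatheorem}\label{t:ci}
If two coprime polynomials of degrees $d,b\ge1$ vanish on $A\seq G$, then
$r(A)\le d+b-2$.
\end{alphatheorem}

\begin{alphatheorem}[St\"ohr--Voloch \cite{sv}; see also \cite{rvz}]
\label{t:sv}
An irreducible polynomial in $\F_p[x,y]$ of degree $d$, where $2\le d<p$, has
at most $d(d+p-1)/2$ zeros in $G$.
\end{alphatheorem}

The latter is usually stated for absolutely irreducible polynomials. In the
remaining case every zero lies on all of the conjugate components, and
B\'ezout's theorem leaves at most $d^2/4$ zeros.

\section{Basic observations}\label{s:obs}

The following consequence of Theorem~\ref{t:bt} is a restatement of
\cite[Lemma 1]{bl}.

\begin{lemma}\label{l:bl}
Let $f\in L(G)$ be nonzero, and let $H$ be a direction.
\begin{itemize}
\item[i)] If $Z$ contains $j$ distinct $H^\perp$-lines, then every $H$-line
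  meeting $S$ contains at least $j+1$ points of $S$.
\item[ii)] If $S$ meets at most $j$ of the $H$-lines, then every
  $H^\perp$-line having at least $j$ points in $Z$ is contained in $Z$.
\end{itemize}
\end{lemma}

The next lemma is an arithmetic analogue of the passage from exponentials to
polynomials in the interpolation theory of de Boor and Ron \cite{br}. We
write $\Delta_vg(z):=g(z+v)-g(z)$, and denote by $\Delta_1,\Delta_2$ the
differences along the standard basis vectors.

\begin{lemma}\label{l:deg}
If $g\in V(A)$ takes values in $\cO$, then $\deg\bar g\le r(A)$.
\end{lemma}

\begin{proof}
Let $r:=r(A)$. The operator $\Delta_i/\varpi$ multiplies $\chi_\xi$ by
$[\xi_i]:=(\zeta^{\xi_i}-1)/\varpi$, an element of $\cO$ with reduction
$\xi_i$. By Nakayama's lemma, the monomials of degree at most $r$ in
$[\xi_1],[\xi_2]$ generate the module $\cO^A$. Hence, for each multi-index
$\alpha$ with $|\alpha|>r$ there are $c_\beta\in\cO$ such that
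  $$ \Delta^\alpha=\sum_{|\beta|\le r}c_\beta\,\varpi^{|\alpha|-|\beta|}
                              \Delta^\beta\qquad\text{on }V(A). $$
Thus $\Delta^\alpha\bar g=0$ whenever $|\alpha|>r$. On the other hand, if
$x^{\alpha_1}y^{\alpha_2}$ is a monomial of top degree in $\bar g$, then
$\Delta^\alpha\bar g$ is a nonzero constant.
\end{proof}

\begin{lemma}\label{l:zeros}
Let $f\in L(G)$ be nonzero.
\begin{itemize}
\item[i)] Some nonzero polynomial of degree at most $r(S)$ vanishes on $Z$.
  In particular, $|Z|\le r(S)\,p$.
\item[ii)] If $l$ is a line and $S\not\seq l$, then
  $|Z|\le(r(S\stm l)+1)\,p$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $f$ is $\K$-valued. For i), scale $f$ so that $\hf$ is
$\cO$-valued with nonzero reduction, and apply Lemma~\ref{l:deg}.

For ii), make an affine change of variables so that $l$ is the first
coordinate axis, and let $w(x,y):=\hf(x,y)-\hf(x,0)$. Then
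$\Delta_2w=\Delta_2\hf$ is a nonzero element of $V(-(S\stm l))$. Scale $f$ so
that $w$ is $\cO$-valued and $\bar w\ne0$. The polynomial $\bar w$ is
divisible by $y$, whence by Lemma~\ref{l:deg}
  $$ D:=\deg\bar w=\deg\Delta_2\bar w+1\le r(S\stm l)+1. $$
Let $d\ge1$ be the degree of $\bar w$ in $y$. The coefficient of $y^d$
vanishes for at most $D-d$ values of $x$. For any other $x$ there are at most
$d$ points $(x,y)\in Z$, because $w$ takes the same value $-\hf(x,0)$ at all
of them. Hence $|Z|\le(D-d)p+dp=Dp$.
\end{proof}

We also need to know that a small set with large $r(A)$ has many points on a
curve of low degree. The following is a variant of a theorem of Ellia and
Peskine \cite{ep}. We include a proof, based on a Hilbert function inequality
known from \cite{gkr}, as we need information on each component of the curve.

\begin{lemma}\label{l:cb}
Let $A\seq G$, and let $\rho$ be an integer with $1\le\rho\le r(A)$. Then
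either $|A|\ge\lfloor(\rho+2)^2/4\rfloor$, or there are pairwise
nonproportional irreducible polynomials $C_1,\dots,C_t\in\F_p[x,y]$, whose
degrees sum to some $a\in[1,\rho/2]$, and disjoint sets
$A_1,\dots,A_t\seq A$, such that $C_i$ vanishes on $A_i$ and
  $$ |A_i|\ge(\rho+2-a)\deg C_i,\qquad i\in[1,t]. $$
\end{lemma}

\begin{proof}
Suppose that a function $\lambda\colon G\to\F_p$ with support $Y$ is
orthogonal to $\cP_s$. The bilinear form $\sum_z\lambda(z)u(z)v(z)$ is
nondegenerate on $\F_p^Y$, and therefore
\begin{equation}\label{e:hh}
  h_Y(j)+h_Y(j')\le|Y|\qquad\text{whenever }j,j'\ge-1,\ j+j'\le s.
\end{equation}

Since $h_A(\rho-1)<|A|$, there is such a $\lambda$ with $s=\rho-1$ and
$\varnothing\ne Y\seq A$. If no nonzero polynomial of degree at most $\rho/2$
vanishes on $Y$, then \eqref{e:hh} with $j=\lfloor\rho/2\rfloor$ and
$j'=\rho-1-j$ gives
$|Y|\ge\binom{j+2}2+\binom{j'+2}2=\lfloor(\rho+2)^2/4\rfloor$.

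Otherwise, let $C$ be a nonzero polynomial of the least degree $a\le\rho/2$
vanishing on $Y$. It is squarefree; let $C=C_1\cdots C_t$ be its
factorization. The support $A_i$ of $\lambda C/C_i$ is nonempty by the
minimality of $a$. The polynomial $C_i$ vanishes on $A_i$ while the other
factors have no zeros there, so the sets $A_i$ are disjoint.

Fix $i$, and put $d:=\deg C_i$ and $b:=\rho+1-a$; note that $b>d$. The
function $\lambda C/C_i$ is orthogonal to $\cP_{d+b-2}$, whence
$r(A_i)>d+b-2$. By Theorem~\ref{t:ci}, every element of $\cP_b$ vanishing on
$A_i$ is a multiple of $C_i$. Applying \eqref{e:hh} to $\lambda C/C_i$, we
obtain
  $$ |A_i|\ge h_{A_i}(b)+h_{A_i}(d-2)
        =\binom{b+2}2-\binom{b-d+2}2+\binom d2=d(b+1), $$
as required.
\end{proof}

By a \emph{conic} we mean a union of two lines or the zero set of an
irreducible quadratic polynomial. Separating the cases $a=1$, $a=2$, and
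$a\ge3$, and noting that
$\lfloor(\rho+2)^2/4\rfloor\ge\max\{2\rho,3\rho-3\}$, we get the following.

\begin{lemma}\label{l:tri}
If $1\le\rho\le r(A)$, then $A$ contains $\rho+1$ collinear points, or $A$
contains $2\rho$ points of a conic, or $|A|\ge\max\{2\rho,3\rho-3\}$.
\end{lemma}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

In the last case below we use Theorem~\ref{t:str} and Lemma~\ref{l:count},
whose proofs do not depend on this section. We assume that $n:=|S|\le|X|$ and
that $S$ cannot be covered by fewer than $k$ lines. Put
  $$ \psi(t):=2t(p-1)(p+1-t). $$
This function is strictly increasing for $t\le(p+1)/2$, and so
\begin{equation}\label{e:psi}
  \psi(k)\le\tfrac12(p-1)(p+1)^2<\tfrac12\,p^2(p+1).
\end{equation}
Covering the points in pairs shows that $n\ge2k-1$.

Suppose first that $n=2k-1$. No three points of $S$ are collinear, as
otherwise $k-1$ lines would cover $S$. Given a point of $S$, the other points
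can therefore be covered by $k-1$ lines avoiding it. Hence $r(S)\le k-1$, and
Lemma~\ref{l:zeros}~i) yields $|X|\ge p(p+1-k)$, the bound claimed in the
exceptional case.

Since $n$ is odd, in every direction there is a line meeting $S$ in exactly
one point. By Lemma~\ref{l:bl}, the set $Z$ contains no line, and has at most
$2k-2$ points on any line. Together with Theorem~\ref{t:sv}, this shows that
an irreducible polynomial of degree $d\le k-1$ has at most $d(p+2k-2)/2$
zeros in $Z$. Thus $|Z|\le(k-1)(p+2k-2)/2$ by Lemma~\ref{l:zeros}~i), and
  $$ n|X|-\psi(k)\ge\tfrac12(2k-1)(k-1)(p+2-2k)-(p-2k)(p+1-k). $$
If $k\ge\sqrt p+1$, then $\frac12(2k-1)(k-1)>p$ and the right-hand side is
positive. This settles the case $n=2k-1$.

From now on, let $n\ge2k$. We assume that
\begin{equation}\label{e:ass}
  n|X|\le\psi(k)
\end{equation}
and show that equality holds. Let $m:=\lceil|Z|/p\rceil$, so that
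$|X|\ge p(p-m)$. If $m\le k-1$, then $n|X|\ge2kp(p+1-k)>\psi(k)$; hence
$m\ge k$. By Lemma~\ref{l:zeros}, we have $r(S)\ge m$ and
\begin{equation}\label{e:off}
  |S\stm l|-1\ge r(S\stm l)\ge m-1\qquad\text{for every line }l.
\end{equation}
We claim that
\begin{equation}\label{e:dich}
  n\ge3m-3,\quad\text{or some conic contains at least $2m$ points of $S$.}
\end{equation}
This follows from Lemma~\ref{l:tri} unless some line $l$ contains $m+1$
points of $S$. In that event, \eqref{e:off} and Lemma~\ref{l:tri} show that
$S\stm l$ has $m$ collinear points or at least $2m-2$ points, and
\eqref{e:dich} follows again. As $n\ge4$, we conclude in particular that
$n\ge2m$.

\smallskip
\emph{Case 1: $m\le(p+1)/2$.} We have $\psi(m)=2mp(p-m)+2m(m-1)$ and
$p(p-m)>m(m-1)$. Hence $n\ge2m+2$ would give $n|X|>\psi(m)\ge\psi(k)$, and so
$n\le2m+1$. It follows that $r(S)=m$. Indeed, otherwise Lemma~\ref{l:tri}
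with $\rho=m+1$ would provide $m+2$ collinear points in $S$, and then
$n\ge2m+2$ by \eqref{e:off}. Therefore some nonzero polynomial $g$ of degree
at most $m$ vanishes on $Z$. Moreover,
\begin{equation}\label{e:chain}
  2m|X|\le n|X|\le\psi(k)\le\psi(m),
\end{equation}
which gives
\begin{equation}\label{e:Zbig}
  |Z|\ge mp-(m-1).
\end{equation}

By Theorem~\ref{t:sv}, an irreducible factor of $g$ of degree $d\ge2$ would
have at most $dp-d(p+1-d)/2\le dp-(p-1)$ zeros, contrary to \eqref{e:Zbig}.
Thus the zero set $U$ of $g$ is a union of lines. By \eqref{e:Zbig} there are
exactly $m$ of them, and $|U\stm Z|\le m-1$.

Suppose that all of them are $H^\perp$-lines for one direction $H$. At least
one lies in $Z$, so by Lemma~\ref{l:bl}~i) the set $S$ meets at most
$\lfloor n/2\rfloor=m$ of the $H$-lines. Each line of $U$ has at least
$p-m+1\ge m$ points in $Z$, whence $U\seq Z$ by Lemma~\ref{l:bl}~ii). Since
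$S$ meets at least two $H$-lines, Lemma~\ref{l:bl}~i) now gives $n\ge2(m+1)$,
a contradiction.

The lines are therefore not all parallel, and can be ordered so that each one
after the first meets an earlier one. Hence $|Z|\le|U|\le mp-(m-1)$. This
forces equality in \eqref{e:Zbig} and throughout \eqref{e:chain}, as wanted.
For use in the appendix, we record that in this case
\begin{equation}\label{e:rec}
  m=r(S)=k,\quad n=2k,\quad Z=U,\quad |U|=kp-(k-1).
\end{equation}

\smallskip
\emph{Case 2: $m>(p+1)/2$ and $|X|\ge\frac3{14}p^2$.} Write $y:=|X|/p$ and
$u:=p-y$. Then $m=\lceil u\rceil$ and $\frac3{14}p\le y<(p-1)/2$. If
$n\ge3m-3$, then, since $p>224$,
  $$ n|X|\ge3py(p-1-y)\ge p^2\Big(\frac{99}{196}\,p-\frac9{14}\Big)
                                              >\frac12\,p^2(p+1), $$
contradicting \eqref{e:psi} and \eqref{e:ass}. By \eqref{e:dich}, some conic
contains at least $2m>p+1$ points of $S$, and by Theorem~\ref{t:sv} it is a
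pair of lines. Covering the rest of $S$ takes at least $k-2$ lines, so that
$n\ge2u+2k-5$. Since $n|X|\le\psi(k)<2kp(u+y+1-k)$, we get
  $$ \Big(u-\frac52\Big)y<k(u+1-k)\le\frac14\,(u+1)^2
                                  <\frac14\Big(u-\frac52\Big)(u+5), $$
the last step using $u>27$. Thus $4y<u+5$, that is, $y<p/5+1$. This is
incompatible with $y\ge\frac3{14}p$.

\smallskip
\emph{Case 3: $|X|<c:=\frac3{14}p^2$.} From $(c-n)(c-|X|)>0$,
\eqref{e:psi}, and \eqref{e:ass}, we obtain
  $$ n+|X|<c+\frac{n|X|}c<\frac3{14}\,p^2+\frac73\,(p+1)
                                                     <\frac29\,(p+1)^2; $$
the last inequality is equivalent to $p^2>238p+266$. By Theorem~\ref{t:str},
the function $f$ has type $(M,N)$ with $T:=M+N<q/3$, and clearly $M\ge k$.
Put $B:=\max\{M,N\}$. As $|X|\ge n$, the same theorem gives
  $$ n|X|\ge kB(q-T)^2. $$
If $B\ge5$, then $B(q-T)^2>\frac{20}9q^2>2p^2$. If $B\in\{3,4\}$, then
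$B(q-T)^2\ge3(p-7)^2>2p^2$. Both contradict \eqref{e:ass}, since
$\psi(k)<2kp^2$.

Hence $M=k=2$ and $N\le2$. In the notation of Lemma~\ref{l:count}, either one
direction occurs and $M_H=2\ge N_H$, or two directions occur and $M_H=N_H=1$
for both. That lemma gives $n\ge2(p-1)$, and so
$n|X|\ge4(p-1)^2=\psi(2)$. This completes the proof. \qed

\section{Proof of Theorem~\ref{t:str}}\label{s:str}

For an $H$-line $l$ and an $H^\perp$-line $l^*$, fix $\xi\in l^*$ and let
$e_{l,l^*}:=\chi_\xi1_l$. Up to a scalar, this is the only line function with
support $l$ and Fourier support $l^*$. For families $\cL$ and $\cL^*$ of $M$
and $N$ lines, respectively, we denote by $M_H$ the number of $H$-lines in
$\cL$ and by $N_H$ the number of $H^\perp$-lines in $\cL^*$. We always write
$T:=M+N$.

\begin{lemma}\label{l:count}
Let $f$ have type $(M,N)$, and let $\cL$ and $\cL^*$ be the families of
supports and of Fourier supports of the line functions involved. Then
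\begin{align*}
  |S|&\ge M(q-M)+\sum_HM_H(M_H-N_H)\ge M(q-T),\\
  |X|&\ge N(q-N)+\sum_HN_H(N_H-M_H)\ge N(q-T).
\end{align*}
In particular, $|S|+|X|\ge M(q-M)+N(q-N)$.
\end{lemma}

\begin{proof}
Let $l\in\cL$ be an $H$-line. On $l$, the terms supported on $l$ add up to a
nontrivial combination of at most $N_H$ distinct characters of $H$. By
Theorem~\ref{t:bt}, this sum is nonzero at $q-N_H$ or more points, and at
most $M-M_H$ of them lie on other lines of $\cL$. Hence
$|S|\ge\sum_HM_H(q-N_H-M+M_H)$, which gives the first line. The second
follows by symmetry. On adding them, the two sums combine to
$\sum_H(M_H-N_H)^2\ge0$.
\end{proof}

We first remove lines from both supports until what remains is easy to
interpolate on.

\begin{lemma}\label{l:peel}
Let $S,X\seq G$ satisfy $|S|+|X|<\frac29q^2$. There are families $\cL,\cL^*$
of $M,N\ge0$ lines with
\begin{equation}\label{e:inv}
  T<q/3,\qquad |S\stm S'|\ge M(q-T),\qquad |X\stm X'|\ge N(q-T)
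\end{equation}
and $r(S'),r(X')<p-1-T$, where $S':=S\stm\bigcup\cL$ and
$X':=X\stm\bigcup\cL^*$.
\end{lemma}

\begin{proof}
The empty families satisfy \eqref{e:inv}. Among all pairs of families that
do, choose one with $T$ maximal. Suppose that, say, $r(S')\ge\rho:=p-1-T$,
and apply Lemma~\ref{l:cb} to $S'$; here $\rho+2=q-T$. Put $b:=q/3-T>0$.

We have $(q-T)^2/4-b(q-T-b)=(q/6+T/2)^2\ge1/4$. Consequently, if the first
alternative of Lemma~\ref{l:cb} holds, or if the second holds with $a\ge b$,
then $|S'|\ge b(q-T-b)=\frac23qb$. This leads to the contradiction
  $$ |S|+|X|\ge T(q-T)+\tfrac23\,qb\ge\tfrac23\,q(T+b)=\tfrac29\,q^2. $$
So the second alternative holds, and $T+a<q/3$. A polynomial $C_i$ of degree
$d$ then has at least $d(q-T-a)>\frac23qd>d(d+p-1)/2$ zeros, and
Theorem~\ref{t:sv} forces $d=1$. We have found $a$ new lines containing
altogether at least $a(q-T-a)$ points of $S'$. Adding them to $\cL$ preserves
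\eqref{e:inv}, contrary to the maximality of $T$.
\end{proof}

To show that nothing in fact remains, we count the solutions of a limiting
problem in the graded ring $R:=\F_p[x,y]/(x^p,y^p)$. The directional
derivatives $\partial_v$, $v\in G$, act on this ring.

\begin{lemma}\label{l:res}
Let $P$ be a product of $M$ nonzero linear forms over $\F_p$, and let
$Q=\partial_{v_1}\cdots\partial_{v_N}$ with $v_1,\dots,v_N\in G\stm\{0\}$.
For a direction $H$, let $M_H$ be the number of factors of $P$ vanishing on
$H$, and $N_H$ the number of indices $j$ with $v_j\in H$. If $MN\le p$ and
$M+N\le p$, then the space $E:=\{F\in R\colon PF=QF=0\}$ has dimension at
most $\sum_HM_HN_H$.
\end{lemma}

\begin{proof}
We may assume that $M,N\ge1$. The space $E$ is graded. It suffices to show
that the dimension of its part $E_e$ of degree $e$ is at most the number of
triples $(H,i,j)$ with
\begin{equation}\label{e:triples}
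  0\le i<N_H,\qquad 0\le j<M_H,\qquad i-j=e-p+1.
\end{equation}

The map $\Phi\colon F\mapsto F(\partial_x,\partial_y)(x^{p-1}y^{p-1})$ is a
linear bijection of $R$ taking degree $e$ to degree $2p-2-e$. It satisfies
$\Phi(xF)=\partial_x\Phi(F)$ and $\Phi(\partial_xF)=-x\Phi(F)$, and likewise
for $y$. It thus interchanges the roles of $P$ and $Q$, and the number of
triples \eqref{e:triples} is the same for the new problem. We may therefore
assume that
\begin{equation}\label{e:wlog}
  e+M-N\le p-1.
\end{equation}

Represent $F\in E_e$ by a reduced form. Derivatives of reduced polynomials
are reduced, so $QF=0$ in $\F_p[x,y]$. Also, $PF=x^pA+y^pB$ with forms $A,B$
of degree $e+M-p$. We may assume that $e\ge p-M$, since otherwise $E_e=0$. By
\eqref{e:wlog} the degree of $A$ and $B$ is less than $p$, so they are unique
and depend linearly on $F$. Derivatives commute with multiplication by $x^p$
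and $y^p$; hence
  $$ x^p\cdot P^{N+1}Q(A/P)+y^p\cdot P^{N+1}Q(B/P)=0. $$
The coefficients of $x^p$ and $y^p$ here are polynomials, homogeneous of
degree $e-p-N+M(N+1)\le MN-1<p$. Both must vanish, and thus
  $$ Q(A/P)=Q(B/P)=0. $$

Fix a direction $H$, and choose linear coordinates $s,t$ over $\F_p$ with
$H=\{t=0\}$. Then $F=s^p\alpha+t^p\beta$, where $(\alpha,\beta)$ is the image
of $(A/P,B/P)$ under a fixed invertible matrix over $\F_p$. Expand $\alpha$
and $\beta$ as Laurent series in $t$. Their poles have order at most
$M_H\le p$, so $t^p\beta$ has no pole, and consequently neither has $\alpha$.

Suppose that $\beta$ has a pole of order $j+1$, where $0\le j<M_H$. By
homogeneity its leading term is $cs^it^{-j-1}$, with $c\ne0$ and $i=e-p+1+j$.
Note that $1-M\le i\le N-1$. Up to a nonzero scalar, $Q$ is the product of
$\partial_s^{N_H}$ and of $N-N_H$ operators of the form
$\partial_t+\gamma\partial_s$. The coefficient of $t^{-j-1-(N-N_H)}$ in the
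equation $Q\beta=0$ therefore gives
  $$ (j+1)(j+2)\cdots(j+N-N_H)\cdot i(i-1)\cdots(i-N_H+1)\equiv0\pmod p. $$
Every factor is less than $p$ in absolute value, as $M+N\le p$. One of them
must be zero, so that $0\le i<N_H$, and $(H,i,j)$ satisfies
\eqref{e:triples}.

As $F$ ranges over $E_e$, the principal parts of $\beta$ form a vector space.
Its dimension equals the number of pole orders that occur, and so does not
exceed the number of triples \eqref{e:triples} with the given $H$. Finally,
if the principal part vanishes for every $H$, then $A/P$ and $B/P$ are
polynomials, and $F=0$ in $R$. The assertion follows.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $\cL,\cL^*$ be families of $M,N$ lines with $MN\le p$ and $T\le p$, and
let $S',X'\seq G$ satisfy $r(S'),r(X')<p-1-T$. Then every $f\in L(G)$ with
  $$ \supp f\seq S'\cup\textstyle\bigcup\cL,\qquad
                                     \supp\hf\seq X'\cup\bigcup\cL^* $$
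is a linear combination of the functions $e_{l,l^*}$ with $l\in\cL$ and
$l^*\in\cL^*$.
\end{lemma}

\begin{proof}
The functions $e_{l,l^*}$ in question satisfy both support conditions. There
are $\sum_HM_HN_H$ of them, and they are linearly independent, because by
Lemma~\ref{l:count} a nontrivial combination has nonempty support. It is thus
enough to show that the space $W$ of $\K$-valued functions satisfying the
support conditions has dimension at most $\sum_HM_HN_H$.

Let $\tilde P$ be the product of the equations of the lines in $\cL$, and let
$P$ be its leading form. Write the lines of $\cL^*$ as
$\{\xi\colon\xi\cdot v_j=c_j\}$, and let
$Q:=\partial_{v_1}\cdots\partial_{v_N}$. The two meanings of $M_H$ and $N_H$
then agree.

Take $g\in W\cap\cO^G$ with $u:=\bar g\ne0$, and let $e$ and $F$ be the
degree and the leading form of $u$. By \eqref{e:addline}, we have
$r(S'\cup\bigcup\cL)\le p-2+M$ and $r(X'\cup\bigcup\cL^*)\le p-2+N$. So
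\eqref{e:lowdeg} and Lemma~\ref{l:deg} give
  $$ p-M\le e\le p-2+N. $$

The function $\tilde Pu$ is supported in $S'$, and its degree is at most
$p-2+T<2p-2-r(S')$. By \eqref{e:lowdeg} it vanishes on $G$. Reducing the
polynomial $\tilde Pu$ modulo $x^p-x$ and $y^p-y$ and taking the part of
degree $e+M$, we find that $PF=0$ in $R$.

The operator $\prod_j(\Delta_{v_j}+1-\zeta^{c_j})$ multiplies $\chi_\xi$ by
$\prod_j(\zeta^{\xi\cdot v_j}-\zeta^{c_j})$, and hence maps $g$ to an
$\cO$-valued element of $V(X')$. By Lemma~\ref{l:deg},
  $$ \deg(\Delta_{v_1}\cdots\Delta_{v_N}u)\le r(X')<p-T\le e-N. $$
The part of degree $e-N$ of this polynomial is $QF$, so $QF=0$.

Thus the leading forms of all elements of $\overline W$ lie in the space $E$
of Lemma~\ref{l:res}. Filtering $\overline W$ by degree, we conclude that
$\dim W=\dim\overline W\le\dim E\le\sum_HM_HN_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:str}]
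Take the families given by Lemma~\ref{l:peel}. They satisfy
  $$ MN(q-T)^2\le|S||X|\le\tfrac12\,q^3. $$
Suppose that $MN\ge q$. If $T\le\frac27q$, then
$MN(q-T)^2\ge\frac{25}{49}q^3$, a contradiction. So $\frac27q<T<\frac13q$,
and in particular $T>32$. From $MN\ge q>3T$ we get $M,N\ge4$, whence
$MN\ge4(T-4)\ge\frac72T$. Since $t(q-t)^2$ increases on $[0,q/3]$, we again
obtain
  $$ MN(q-T)^2\ge\tfrac72\,T(q-T)^2\ge\tfrac{25}{49}\,q^3. $$
Hence $MN\le p$, and Lemma~\ref{l:rigid} represents $f$ as a combination of
the functions $e_{l,l^*}$. It remains to discard the lines that are not used
and to apply Lemma~\ref{l:count}.
\end{proof}

\section{Proof of Theorem~\ref{t:top}}\label{s:top}

As $p$ is not a square, we have $q\ge(\kappa+2)^2+2\ge6\kappa+6$. Suppose
that $|S|+|X|<2\kappa(q-\kappa)$. With $T_0:=2\kappa+2\le q/3$ we have
  $$ T_0(q-T_0)-2\kappa(q-\kappa)=2(q-\kappa^2-4\kappa-2)>0, $$
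and therefore $|S|+|X|<T_0(q-T_0)\le\frac29q^2$. The families given by
Lemma~\ref{l:peel} satisfy $T<q/3$ and $T(q-T)<T_0(q-T_0)$. Thus
$T\le2\kappa+1$ and $MN\le\kappa(\kappa+1)\le p$.

By Lemma~\ref{l:rigid}, after the unused lines are discarded, $f$ has type
$(M,N)$ with $M,N<q/3$. The covering assumption gives $M,N\ge\kappa$. Now
Lemma~\ref{l:count} yields $|S|+|X|\ge2\kappa(q-\kappa)$, a contradiction.

The second assertion follows from the first, since $\kappa\le q-\kappa$ and
hence
  $$ \frac{\min\{|S|,|X|\}}{q-\kappa}+\frac{\max\{|S|,|X|\}}\kappa
      \ge\frac{|S|+|X|}2\Big(\frac1{q-\kappa}+\frac1\kappa\Big)\ge q. $$
\qed

\appendix
\section*{Appendix: Classifying the extremal functions}

Here we prove Proposition~\ref{p:eq} and the two corollaries.

Recall that an absolutely irreducible conic in $G$ is affinely equivalent to
the hyperbola, the circle, or the parabola $\{(t,t^2)\colon t\in\F_p\}$. We
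regard the parabola as a group of order $p$, and write all three groups
multiplicatively. In each case, \emph{the chord joining $a$ to $b$ is
parallel to the chord joining $c$ to $d$ if and only if $ab=cd$}. Indeed, the
chord through the points with parameters $t,t'$ has slope $-1/(tt')$ on the
hyperbola and $t+t'$ on the parabola, while on the circle
$(a-b)^{p-1}=-1/(ab)$.

\begin{proof}[Proof of Proposition~\ref{p:eq}]
Let $f=1_{a\Gamma}-1_{b\Gamma}$ be a $2k$-gon function, where $|\Gamma|=k$.
No three points of $S$ are collinear. So $k$ lines are needed to cover $S$,
and $r(S)\le k$, whence $|X|\ge p(p-k)>|S|$ by Lemma~\ref{l:zeros}. For each
$c\in ab\Gamma$, the map $z\mapsto c/z$ interchanges the two cosets and
splits $S$ into $k$ parallel chords. Therefore $f$ sums to zero on all lines
in $k$ different directions, and $\hf$ vanishes on $k$ lines through the
origin. Thus $|X|\le(p-1)(p+1-k)$, and equality holds in \eqref{e:main}. The
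operations listed in the proposition preserve this.

Conversely, suppose that equality holds. As $k\ge3$, we are in Case 1 of
Section~\ref{s:main}, and \eqref{e:rec} applies. The set $S$ does not contain
two disjoint collinear triples, for then $k-1$ lines would cover it. By
Lemma~\ref{l:bl}~i), no two of the $k$ lines forming $Z$ are parallel. Since
their union has $kp-(k-1)$ points, they are concurrent.

After multiplying $f$ by a character, we may assume that these lines pass
through the origin. Then $f$ sums to zero on all lines in $k$ directions. In
each of these directions at least $k$ lines meet $S$, and each of them
contains at least two points of $S$. So each contains exactly two, and $f$
takes opposite values at them.

Next, some nonzero polynomial of degree at most $2$ vanishes on $S$. For
$k\ge4$ this follows from \eqref{e:dich}, as $2k<3k-3$. For $k=3$ it follows
from $r(S)=3$, which gives $h_S(2)<6$. Since $S$ is not covered by two lines,
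this polynomial defines an absolutely irreducible conic $\mathcal C$, which
we may take to be one of the three groups above.

The $k$ directions give distinct elements $c_1,\dots,c_k\in\mathcal C$ such
that $f(c_i/z)=-f(z)$ for all $z\in S$. Hence $f$ is invariant under the
subgroup $\Gamma$ generated by the elements $c_i/c_1$, and $|\Gamma|\ge k$.
For $a\in S$, the function $f$ equals $f(a)$ on $a\Gamma$ and $-f(a)$ on
$(c_1/a)\Gamma$. As $|S|=2k$, we conclude that $|\Gamma|=k$ and that these
two cosets make up $S$. Finally, $k$ does not divide $p$, so $\mathcal C$ is
not the parabola.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:K}]
If neither support is covered by $N$ lines and $p$ is large, then
Theorem~\ref{t:main} with $k=N+1$ gives $|S||X|\ge(2N+1)p(p-N)$. This proves
the sufficiency of $K<2N+1$. For the necessity, let $S$ consist of $2N+1$
points of the circle, and let the values of $f$ sum to zero. Then
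$r(S)\le N$, so that $p(p-N)\le|X|<p^2$. For large $p$ neither support is
covered by $N$ lines, while $|S||X|<(2N+1)p^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:eps}]
Suppose that $|S|\le|X|$ and that both inequalities fail. Then
$|S||X|<p^3/5$ and $|S|+|X|<p^2/5$, so Theorem~\ref{t:str} applies, with
$M\ge k$. From $k(1-\eps)p>|S|\ge k(q-T)$ we get $T>\eps p$. Hence
$2|X|\ge T(q-T)>\frac23\eps p^2$, a contradiction.
\end{proof}

\end{document}
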